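\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EG}[THM]{Example}
\numberwithin{equation}{section}

\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}

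\begin{document}

\title[Zero-free regions for subgraph polynomials]
{Sharp zero-free regions for weighted spanning subgraph polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wagner attached a key polynomial to each vertex of a graph, and proved that if
no key vanishes for $|z|<\kappa$ then the degree-weighted generating polynomial
of spanning subgraphs does not vanish for $|y|<\kappa^2$. We enlarge this radius
to $\kappa^2/(4p(1-p))$ when the key at each vertex of degree $d$ has degree at
most $pd$, with $p\leq 1/2$. The same dilation applies when the keys avoid any
disk or half-plane containing the origin, and the resulting regions are exact.
Wagner's bound and the Heilmann-Lieb bound $1/(4(\Delta-1))$ are both special
cases. For an arbitrary family of complex keys, with no restriction on degrees,
we also determine the largest zero-free polydisk of edge weights up to an
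absolute constant factor.
\end{abstract}

\maketitle

\section{Introduction.}

Let $G=(V,E)$ be a finite graph, in which loops and parallel edges are allowed.
Heilmann and Lieb \cite{HL} proved two things about the polynomial that counts
the matchings of $G$ by size. Its zeros are real and negative, and if $G$ has
maximum degree $\Delta\geq 2$ then they have modulus at least $1/(4(\Delta-1))$.
Wagner \cite{Wa} found a general theorem on spanning subgraphs weighted by their
degrees, which provides zero-free sectors, disks and exteriors of disks. For
matchings it recovers the first statement in full, but in the second it gives
only $1/\Delta^2$.

Our aim is to remove this loss from the general theorem. Section 2 collects the
facts about complex polynomials that we use. In Section 3 we prove a sharp
strengthening of Wagner's theorem that contains the Heilmann-Lieb bound. In
Section 4 we find the true zero-free radius of every family of vertex weights,
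to within an absolute constant factor. Section 5 gives examples, and Section 6
records a consequence for the free energy and the questions that remain. The
rest of this Introduction fixes notation and compares the results with earlier
work.

\medskip

Each edge $e$ has a weight $\lambda_e\in\CC$, and $vew$ means that $e$ has ends
$v$ and $w$. Each vertex $v$ has an integer $d_v\geq\max\{1,\deg(G,v)\}$ and a
sequence of complex \emph{activities} $u^{(v)}_0,\dots,u^{(v)}_{d_v}$. Put
\begin{equation}
Z(G,\blam,\bu;\x)=\sum_{H\subseteq E}\ \prod_{e\in H}\lambda_e
\prod_{v\in V}u^{(v)}_{\deg(H,v)}\,x_v^{\deg(H,v)} .
\end{equation}
The \emph{key} at $v$ is the polynomial
\begin{equation}
K_v(z)=\sum_{k=0}^{d_v}\binom{d_v}{k}u^{(v)}_k z^k .
\end{equation}
In \cite{Wa} one has $d_v=\deg(G,v)$; a larger $d_v$ amounts to adding pendant
edges of weight zero. We write $Z(G,\blam,\bu)$ for the value at $\x=\one$, and
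$Z_G(y)$ for this value when every $\lambda_e$ equals $y$. The value
$Z(G,\blam,\bu)$ is unchanged by \emph{rescaling}, which replaces $K_v(z)$ by
$K_v(c_vz)$ and $\lambda_e$ by $\lambda_e/(c_vc_w)$, for nonzero numbers $c_v$.

A polynomial is \emph{$\A$-nonvanishing} if it is nonzero whenever all its
variables lie in $\A\subseteq\CC$. Let $\kappa\D=\{|z|<\kappa\}$ and
$\kappa\E=\{|z|>\kappa\}$, and let $\mathcal S[\theta]$ be the sector
$\{z\neq 0:|\arg z|<\theta\}$. The numbers $\lambda_{\max}$ and
$\lambda_{\min}$ are always positive.

\begin{THM}[Wagner, Theorem 3.2 of \cite{Wa}]\label{wagner}
Let $d_v=\deg(G,v)$ for all $v$, let $0\leq\alpha<\pi/2$, and let $\kappa>0$.\\
\textup{(a)} If all $\lambda_e\geq 0$ and all keys are
$\mathcal S[\pi-\alpha]$-nonvanishing, then $Z(G,\blam,\bu;\x)$ is identically
zero or $\mathcal S[\pi/2-\alpha]$-nonvanishing.\\
\textup{(b)} If all $|\lambda_e|\leq\lambda_{\max}$ and all keys are
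$\kappa\D$-nonvanishing, then $Z(G,\blam,\bu;\x)$ is
$\kappa\lambda_{\max}^{-1/2}\D$-nonvanishing.\\
\textup{(c)} If all $|\lambda_e|\geq\lambda_{\min}$ and each $K_v$ has degree
$d_v$ and is $\kappa\E$-nonvanishing, then $Z(G,\blam,\bu;\x)$ is
$\kappa\lambda_{\min}^{-1/2}\E$-nonvanishing.
\end{THM}

The angle in (a) cannot be increased under its hypothesis, as a single edge with
keys $1+\e^{i\alpha}z$ shows. What we improve is the size of the zero-free
regions. For $0<p\leq 1$ define
\begin{equation}
\gamma(p)=\begin{cases}4p(1-p)&\text{if }p\leq 1/2,\\
1&\text{if }p\geq 1/2.\end{cases}
\end{equation}
Part (b) gives $Z_G(y)\neq 0$ for $|y|<\kappa^2$. Theorem \ref{main} replaces
$\kappa^2$ by $\kappa^2/\gamma(p)$ whenever
$\sum_\zeta\kappa/|\zeta|\leq pd_v$ at each vertex, the sum being over the zeros
of $K_v$. This holds in particular if $\deg K_v\leq pd_v$. In that case the
theorem covers all complex edge weights and all disks and half-planes containing
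the origin, and it determines the closure of the set of zeros exactly. Theorem
\ref{radius} attaches an explicit number $\tau\geq\kappa^2$ to any family of
keys, and shows that the best possible radius for that family lies between
$2^{-10}\tau$ and $40\tau$.

The closest earlier result besides Theorem \ref{wagner} comes from Ruelle's
contraction method \cite{Ru0,Ru1,Ru2}, which gives Theorem \ref{main}(b) with
$1$ in place of $\gamma(p)$. Guo, Liao, Lu and Zhang \cite{GLLZ} use its
half-plane case for approximate counting. Theorem \ref{wagner} was placed in the
theory of stable polynomials by Borcea and Br\"and\'en \cite{BB}, and was
extended to hypergraphs by Bencs, Csikv\'ari and Regts \cite{BCR}, without any
change of radius for graphs. By a cluster expansion, Casel, Fischbeck,
Friedrich, G\"obel and Lagodzinski \cite{CFFGL} obtained the radius
$1/(\e^2\Delta R(R+1))$ when $u_0=1$ and all $|u_k|\leq R$. For even subgraphs,
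Patel, Regts and Stam \cite{PRS} obtained $(1-o(1))/(\Delta-1)$. Shao and Shi
\cite{SS} give a zero-free neighbourhood of the positive orthant for finite
families of log-concave activities with $u_0>0$, of a width depending on the
family. For subgraphs in which all degrees are at most $b$, the radii of
\cite{Wa} and \cite{CFFGL} have order $(b/\Delta)^2$ and $1/\Delta$. We shall
see that the true order is $b/\Delta$.

\section{Complex polynomials.}

A polynomial is \emph{multiaffine} if it has degree at most one in each
variable. We write $e_k$ for the $k$-th elementary symmetric function. Zeros are
counted with multiplicity.

\begin{PROP}[Grace-Szeg\H{o}-Walsh]\label{gsw}
Let $F(z_1,\dots,z_d)$ be symmetric and multiaffine, and let $\A$ be an open or
closed disk or half-plane. For any $z_1,\dots,z_d\in\A$ there is a $z\in\A$ with
$F(z_1,\dots,z_d)=F(z,\dots,z)$.
\end{PROP}

This form is Theorem 2.12 of \cite{COSW}.

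A real homogeneous polynomial $P$ on $\RR^N$ is \emph{hyperbolic} with respect
to $\mathbf c\in\RR^N$ if $P(\mathbf c)\neq 0$ and $s\mapsto P(\x+s\mathbf c)$
has only real zeros for every $\x\in\RR^N$. Its \emph{hyperbolicity cone}
$\Gamma$ is the connected component of $\{\x\in\RR^N:P(\x)\neq 0\}$ that
contains $\mathbf c$.

\begin{PROP}[G\aa rding \cite{Ga}]\label{garding}
The set $\Gamma$ is a convex cone, and $P$ is hyperbolic with respect to every
point of $\Gamma$. Consequently $P(\z)\neq 0$ for all $\z\in\CC^N$ with
$\re\z\in\Gamma$.
\end{PROP}

The last assertion follows from
$P(\x+i\mathbf y)=i^{\deg P}P(\mathbf y-i\x)$.

The next lemma is needed only in Section 4.

\begin{LMA}\label{trunc}
Let $r>0$, and let $K(z)=\sum_{k=0}^d\binom dk u_kz^k$ be $r\D$-nonvanishing
with $u_0=1$. Suppose that
\[
\sum_k|u_k|\,s^k/k!\leq\exp\bigl(rs+s^2/(2d)\bigr)\qquad\text{for all }s\geq 0.
\]
Put $n=\lfloor dr^2\rfloor$. Then $P(z)=\sum_{k\leq n}u_kz^k/k!$ has no zero
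with $|z|\leq dr/8$.
\end{LMA}

\begin{proof}
The polynomial $T(z)=\sum_{k\leq d}z^k/k!$ has no zero with $|z|\leq d/4$,
because there $|\e^z-T(z)|\leq 4^{-d}\e^d<\e^{-d/4}\leq|\e^z|$. Write
$K(z)=\prod_{i=1}^d(1+\theta_iz)$, with all $|\theta_i|\leq 1/r$. Then
\[
U(z):=\sum_{k=0}^d\frac{u_kz^k}{k!}
=\sum_{k=0}^d\binom dk^{-1}\frac{e_k(\theta_1z,\dots,\theta_dz)}{k!},
\]
so Proposition \ref{gsw} shows that $U(z)\neq 0$ for $|z|\leq dr/4$.

Put $\nu=dr^2$. On this disk $9\nu/32-\log|U|$ is nonnegative and harmonic, with
value $9\nu/32$ at the centre. Harnack's inequality gives
$|U(z)|\geq\e^{-9\nu/16}$ for $|z|\leq dr/8$. For such $z$, the hypothesis with
$s=dr$ gives
\[
|U(z)-P(z)|\leq 8^{-(n+1)}\e^{3\nu/2}<\e^{-9\nu/16},
\]
since $n+1>\nu$ and $\log 8>33/16$.
\end{proof}

\section{The main result.}

Unless stated otherwise we normalize the activities so that $K_v(0)=1$. Write
\[
K_v(z)=\prod_{i=1}^{d_v}(1+\theta_{v,i}z).
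\]
We call the $\theta_{v,i}$ the \emph{values} at $v$; exactly $\deg K_v$ of them
are nonzero. Give $v$ a set of $d_v$ \emph{slots}. Each edge occupies one slot
at each end, so that a loop occupies two slots of its vertex, and no slot is
used twice. The other slots are \emph{free}. Independently at each vertex,
assign the values to the slots by a uniformly random bijection, and let $s_h$ be
the value in slot $h$. A product of the values in $k$ given slots of $v$ has
expectation $e_k(\theta_{v,1},\dots,\theta_{v,d_v})/\binom{d_v}{k}=u^{(v)}_k$.
Hence
\begin{equation}\label{Y}
Y(\bt;\bth):=\EE\prod_{e=hh'}(1-t_es_hs_{h'})=Z(G,-\bt,\bu),
\end{equation}
in which $e=hh'$ means that $e$ occupies the slots $h$ and $h'$. The polynomial
$Y$ is multiaffine in $\bth$ and symmetric in the values at each vertex, and
$Y(\bt;c\bth)=Y(c^2\bt;\bth)$.

The first lemma is the polarization step of \cite{Wa}.

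\begin{LMA}\label{stable}
Let all $t_e\geq 0$, and let $\A$ be the open upper or the open lower
half-plane. If every value lies in $\A\cup\{0\}$ then $Y(\bt;\bth)\neq 0$.
\end{LMA}

\begin{proof}
If all values lie in $\A$, apply Proposition \ref{gsw} at one vertex after
another. It gives $Y=\prod_{vew}(1-t_ex_vx_w)$ with all $x_v\in\A$, and this is
nonzero because $x_vx_w\notin[0,\infty)$. Now let some of the values tend to
$0$. By Hurwitz's theorem the limit is $\A$-nonvanishing in the other values or
is identically zero. The latter is impossible, since its constant term is $1$.
\end{proof}

The gain over Theorem \ref{wagner} comes from the following real inequality.
Its proof extends the induction that Heilmann and Lieb used for matchings. The
constant $4p(1-p)$ is familiar as the spectral edge of a product of two free
projections of trace $p$. For a loopless graph with two vertices $Y$ is a finite
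free convolution, and root bounds for these are due to Marcus, Spielman and
Srivastava \cite{MSS}.

\begin{PROP}\label{real}
Let $0<p\leq 1$. Suppose that all values lie in $[0,1]$, that
$\sum_i\theta_{v,i}\leq pd_v$ for each $v$, and that $0\leq t_e<1/\gamma(p)$ for
each $e$. Then $Y(\bt;\bth)>0$.
\end{PROP}

\begin{proof}
If $p\geq 1/2$ then every factor in \eqref{Y} is positive. So let $p<1/2$ and
put $c=1/(2(1-p))$. Then $2pt_e<c<1$ for each edge.

Call a value $\theta$ \emph{small} if $\theta<p$, \emph{large} if $\theta>2p$,
and \emph{medium} otherwise. Let $f(\theta)=0$ for medium values and
$f(\theta)=\theta-p$ for the others. A system of slots, values and edges is
\emph{admissible} if $\sum_if(\theta_{v,i})\leq 0$ at each vertex; here a vertex
may have no slots. The given system is admissible because
$f(\theta)\leq\theta-p$. The inequality at a vertex survives the deletion of
\begin{enumerate}
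\item[(i)] one value that is not small;
\item[(ii)] any one value, if the vertex has no large value;
\item[(iii)] a large value together with a small one.
\end{enumerate}
Let $\Pi$ be the product in \eqref{Y}, and put $Y[h]=\EE(s_h\Pi)$. We prove by
induction on the number of slots that every admissible system satisfies
\begin{equation}\label{ind}
Y>0,\qquad\text{and}\qquad Y[h]\leq 2pY\ \text{ for each free slot }h.
\end{equation}
When a slot is deleted, any edge that occupies it is deleted too, and the other
slot of that edge becomes free.

If no value is large then each factor of $\Pi$ is at least $1-4p^2t_e>0$.
Otherwise choose a large value $\theta$ and condition on the slot $g$ that
receives it. Deleting $g$ and $\theta$ leaves an admissible system; denote its
quantities by $Y'$. The conditional expectation of $\Pi$ is $Y'$ if $g$ is free.
If $e=gg'$ it is $Y'-t_e\theta Y'[g']\geq(1-c)Y'$. Thus $Y>0$ in every case.

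Now let $h$ be a free slot at a vertex with values $\theta_1,\dots,\theta_d$.
Let $A_i$ be the expectation of $\Pi$ given that $h$ receives $\theta_i$. We
must show that
\begin{equation}\label{goal}
\sum_i(\theta_i-2p)A_i\leq 0 .
\end{equation}
The number $A_i$ is the value of $Y$ after $h$ and $\theta_i$ are deleted, so it
is positive in cases (i) and (ii). This proves \eqref{goal} if no $\theta_i$ is
large. We therefore assume that some $\theta_i$ is large.

Let $\theta_i$ be large and $\theta_j$ small. For each slot $g\neq h$ of this
vertex, let $Y_g$ refer to the system with $h$, $g$, $\theta_i$ and $\theta_j$
deleted, which is admissible by (iii). Let $B$ be the average of $Y_g$ over $g$.
Let $B'$ be the average of $t_eY_g[g']$, where $e=gg'$ and a free slot $g$
contributes zero. By induction $B'\leq cB$. Conditioning on the slot that
receives the second of the two values gives $A_i=B-\theta_jB'$ and
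$A_j=B-\theta_iB'$. Hence
\[
(1-c\theta_j)A_j-(1-c\theta_i)A_i=(\theta_i-\theta_j)(cB-B')\geq 0 .
\]
Let $A>0$ be the maximum of $(1-c\theta_i)A_i$ over the large values, and let
$\varphi(\theta)=(\theta-2p)/(1-c\theta)$. Since $\varphi$ is positive at large
values and negative at small ones, we have
$(\theta_k-2p)A_k\leq A\varphi(\theta_k)$ whenever $\theta_k$ is large or small.
The function $\varphi$ is convex on $[0,1]$, with $\varphi(0)=-2p$ and
$\varphi(1)=2(1-p)$, so $\varphi(\theta)\leq 2(\theta-p)$. For medium values
$(\theta_k-2p)A_k\leq 0$. Thus $(\theta_k-2p)A_k\leq 2Af(\theta_k)$ for all $k$,
and summing gives \eqref{goal}.
\end{proof}

We pass from real to complex parameters by hyperbolicity. Amini \cite{Am}
homogenized the matching polynomial in the way used for part (a) below. The
argument for part (c) is modelled on the homogenization theorem of Borcea,
Br\"and\'en and Liggett \cite{BBL}.

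\begin{THM}\label{main}
Let $G$ have complex edge weights $\blam$ and keys with $K_v(0)=1$. Fix
$0<p\leq 1$ and $\kappa>0$, and put $\gamma=\gamma(p)$.\\
\textup{(a)} Suppose that the zeros $\zeta$ of each $K_v$ satisfy
$\re\zeta\leq-\kappa$ and $\sum_\zeta\kappa/|\re\zeta|\leq pd_v$. If
$|\lambda_e|-\re\lambda_e<2\kappa^2/\gamma$ for each edge, then
$Z(G,\blam,\bu)\neq 0$.\\
\textup{(b)} Suppose that each $K_v$ has degree at most $pd_v$ and is
$\A_v$-nonvanishing, where $\A_v$ is an open disk or half-plane containing $0$.
If each edge $vew$ satisfies
\[
\gamma\lambda_e+\zeta\zeta'\neq 0\qquad\text{for all }
\zeta\notin\A_v\text{ and }\zeta'\notin\A_w,
\]
then $Z(G,\blam,\bu)\neq 0$.\\
\textup{(c)} Suppose that the zeros $\zeta$ of each $K_v$ satisfy
$|\zeta|\geq\kappa$ and $\sum_\zeta\kappa/|\zeta|\leq pd_v$. If
$0\leq\lambda_e\leq\lambda_{\max}$ for each edge, then $Z(G,\blam,\bu;\x)$ is
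$\kappa(\gamma\lambda_{\max})^{-1/2}\D$-nonvanishing.
\end{THM}

\begin{proof}
By rescaling we may take $\kappa=1$. Let $I$ be the set of pairs $j=(v,i)$ with
$\theta_j\neq 0$. If $I$ is empty then $Z=1$, so assume that it is not.

(a) Introduce variables $z_j$ for $j\in I$ and $a_e$ for $e\in E$, and define
\begin{equation}\label{P}
P(\z,\ba)=Y\bigl((a_e^2);(1/z_j)\bigr)\prod_{j\in I}z_j ,
\end{equation}
the values outside $I$ being kept at zero. This is a real homogeneous polynomial
of degree $\#I$, and $P(\z,\zero)=\prod_jz_j$. If $\z$ is real and $s$ is not,
then the numbers $1/(z_j+s)$ all lie on one side of the real axis. By Lemma
\ref{stable}, $P$ is therefore hyperbolic with respect to $(\one,\zero)$.

Now take $z_j=1/\theta_j$, so that the $-z_j$ are the zeros of the keys, and
choose $a_e$ with $a_e^2=-\lambda_e$. Then
\[
(\re a_e)^2=\tfrac12(|\lambda_e|-\re\lambda_e)<1/\gamma ,
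\]
and the values $1/\re z_j$ satisfy the hypotheses of Proposition \ref{real}.
So $P$ is positive on the segment from $(\re\z,\zero)$ to $(\re\z,\re\ba)$. It
is also positive on the segment from $(\one,\zero)$ to $(\re\z,\zero)$. Thus
$(\re\z,\re\ba)$ is in the hyperbolicity cone, and Proposition \ref{garding}
gives $P(\z,\ba)\neq 0$. By \eqref{Y}, $Z(G,\blam,\bu)\neq 0$.

(b) The set $\{-1/\zeta:\zeta\notin\A_v\}\cup\{0\}$ is a closed disk that
contains the values at $v$. Apply Proposition \ref{gsw} to the nonzero values at
each vertex in turn. Without changing $Z$, this replaces each key either by $1$
or by $(1-z/\zeta_v)^{n_v}$, with $n_v\leq pd_v$ and $\zeta_v\notin\A_v$.
Vertices with key $1$ can be deleted, along with their edges.

As $\A_v$ is open and convex, $\zeta_v$ lies in a closed half-plane disjoint
from $\A_v$. This half-plane misses $0$, so it has the form $c_vL$, where
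$L=\{\re z\leq-1\}$ and $c_v\neq 0$. Rescale by the numbers $c_v$. All zeros of
the new keys lie in $L$, and for the new weights $-\gamma\lambda_e$ is not a
product of two points of $L$. In particular neither square root of
$-\gamma\lambda_e$ lies in $L$, which says that
$|\lambda_e|-\re\lambda_e<2/\gamma$. Part (a) now applies.

(c) Fix $\x$ and $R$ with $\max_v|x_v|<R<(\gamma\lambda_{\max})^{-1/2}$. Put
$t_e=R^2\lambda_e$ and $b_j=|\theta_j|$, so that $\bt$ and $\bb$ satisfy the
hypotheses of Proposition \ref{real}. The number $Z(G,\blam,\bu;\x)$ is obtained
from $Y(\bt;\cdot)$ by substituting the values
$\sqrt{-1}\,x_v\theta_{v,i}/R$. It is thus enough to show that
$Y(\bt;(b_j\omega_j))\neq 0$ whenever all $|\omega_j|<1$. Consider the real
homogeneous polynomial
\[
Q(\z,\eta)=Y\Bigl(\bt;\Bigl(b_j\frac{z_j-\eta}{z_j+\eta}\Bigr)\Bigr)
\prod_{j\in I}(z_j+\eta).
\]
We have $Q(\z,0)=Y(\bt;\bb)\prod_jz_j$, with $Y(\bt;\bb)>0$. For real
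$\eta\neq 0$, the map $z\mapsto(z-\eta)/(z+\eta)$ preserves or exchanges the
upper and lower half-planes. By Lemma \ref{stable}, $Q$ is hyperbolic with
respect to $(\one,0)$.

Its cone contains $(\z,0)$ for every positive vector $\z$. It also contains
$(\one,\eta)$ for every $\eta\geq 0$, because with $\sigma=(1-\eta)/(1+\eta)$
we have
\[
Q(\one,\eta)=(1+\eta)^{\#I}\,Y(\sigma^2\bt;\bb)>0 .
\]
Being a convex cone, it contains $(\z,1)$ for every positive $\z$. By
Proposition \ref{garding}, $Q(\z,1)\neq 0$ whenever all $\re z_j>0$. Taking
$z_j=(1+\omega_j)/(1-\omega_j)$ finishes the proof.
\end{proof}

When all $K_v(0)\neq 0$, Theorem \ref{wagner}(a) is the case of part (a) with
$p=1$, small $\kappa$, and keys $K_v(x_vz)$. The other two parts of Theorem
\ref{wagner} are the case $p=1$ of the following corollary, in which we do not
normalize $K_v(0)$.

\begin{CORO}\label{disks}
Fix $0<p\leq 1$ and $\kappa>0$, and put $\gamma=\gamma(p)$.\\
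\textup{(a)} If all $|\lambda_e|\leq\lambda_{\max}$, and each $K_v$ is
$\kappa\D$-nonvanishing and has degree at most $pd_v$, then $Z(G,\blam,\bu;\x)$
is $\kappa(\gamma\lambda_{\max})^{-1/2}\D$-nonvanishing.\\
\textup{(b)} Assume the hypotheses of Theorem \textup{\ref{wagner}(c)}. Suppose
either that each $K_v$ has at most $pd_v$ nonzero zeros, or that all
$\lambda_e>0$ and the zeros of each $K_v$ satisfy
$\sum_\zeta|\zeta|/\kappa\leq pd_v$. Then $Z(G,\blam,\bu;\x)$ is
$\kappa(\gamma/\lambda_{\min})^{1/2}\E$-nonvanishing.
\end{CORO}

\begin{proof}
For (a), apply Theorem \ref{main}(b) with $\A_v=\kappa\D$ and edge weights
$\lambda_ex_vx_w$. For (b), replace $H$ by $E\smallsetminus H$ in (1.1). Up to a
nonzero factor, this replaces $\lambda_e$ by $1/\lambda_e$, $x_v$ by $1/x_v$,
and $K_v(z)$ by $z^{d_v}K_v(1/z)$. Then use part (a) or Theorem \ref{main}(c).
\end{proof}

These regions cannot be enlarged, whatever the degrees of the vertices and of
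the keys.

\begin{THM}\label{sharp}
Fix integers $1\leq n\leq d$ and an open disk or half-plane $\A$ containing $0$.
Consider all graphs with every $d_v=d$, and all choices of $\A$-nonvanishing
keys of degree at most $n$. The closure of the set of zeros of the polynomials
$Z_G(y)$ is
\[
\{-\zeta\zeta'/\gamma(n/d):\ \zeta,\zeta'\notin\A\}.
\]
The same is true if only simple $d$-regular bipartite graphs are used.
\end{THM}

\begin{proof}
The displayed set is closed, and by Theorem \ref{main}(b) it contains every
zero. For the converse put $p=n/d$, $q=1-p$ and $\gamma=\gamma(p)$. Let $Y_G(t)$
denote \eqref{Y} when all keys are $(1+z)^n$ and all $t_e=t$. If the two sides
of a bipartite graph receive the keys $(1-z/\zeta)^n$ and $(1-z/\zeta')^n$, then
$Z_G(-t\zeta\zeta')=Y_G(t)$. By Proposition \ref{real}, $Y_G$ has no zero in
$[0,1/\gamma)$. So it suffices to find, for each $t_0>1/\gamma$, a simple
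$d$-regular bipartite graph for which $Y_G$ has a zero in $[0,t_0]$.

If $p>1/2$ then more than half of the slots receive the value $1$. In a
$d$-regular graph some edge then receives two such values, and $Y_G(1)=0$.

Let $p\leq 1/2$, and suppose that there is no such graph. For each simple
$d$-regular bipartite graph, the hyperbolicity cone of \eqref{P} then contains
$(\one,\ba)$ whenever every $a_e=\pm\sqrt{t_0}$. By convexity, $Y>0$ for all
$\bt\in[0,t_0]^E$. Every tree $T$ of maximum degree at most $d$ is a subgraph of
such a graph, so $Y_T(t)>0$ on $[0,t_0]$.

Let $T_0$ be a single vertex, and let $T_{k+1}$ consist of a new root joined to
the roots of $d-1$ copies of $T_k$. Let $R_k=Y[h]/Y$ for a free slot $h$ at the
root of $T_k$. Then $R_0=p$, and conditioning on $s_h$ gives
\[
Y_{T_{k+1}}=Y_{T_k}^{\,d-1}(1-tR_k)^{n-1}(1-qtR_k),\qquad
R_{k+1}=\frac{p}{1-qtR_k}.
\]
By continuity in $t$, we have $qtR_k<1$ throughout $[0,t_0]$. At $t=t_0$ the
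sequence $(R_k)$ is therefore increasing and bounded. Its limit is a real root
of $qt_0R^2-R+p$, so $4pqt_0\leq 1$. This contradicts $t_0>1/\gamma$.
\end{proof}

Keys of degree at most $pd$ that avoid the relevant half-plane or disk satisfy
the hypotheses of Theorem \ref{main}(a) or (c). So those parts are also sharp
for every rational $p$.

\section{The radius of an arbitrary family.}

Theorem \ref{sharp} concerns the worst keys in a class. We now ask for the best
radius when the keys are prescribed. Let $\F$ be any family, finite or infinite,
of complex sequences $(u_0,\dots,u_d)$ with $u_0=1$. The length $d\geq 1$ may
vary within $\F$, and we assume that some key is not constant. Define three
numbers.
\begin{itemize}
\item $\rho(\F)$ is the supremum of those $\rho\geq 0$ such that
$Z(G,\blam,\bu)\neq 0$ for every graph with activities from $\F$ and all complex
weights with $|\lambda_e|<\rho$.
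\item $\kappa=\kappa(\F)\geq 0$ is the infimum of the moduli of the zeros of the
keys.
\item $\tau(\F)$ is the supremum of those $\tau>0$ such that every
$(u_0,\dots,u_d)\in\F$ satisfies
\begin{equation}\label{tau}
|u_k|\leq m_k\Bigl(\frac{\kappa}{\tau},\frac1{\tau d}\Bigr)
\qquad(0\leq k\leq d).
\end{equation}
It is $0$ if there is no such $\tau$.
\end{itemize}
Here $m_k(a,s)$ is the $k$-th moment of a normal variable with mean $a$ and
variance $s$, so that
\[
\sum_km_k(a,s)\,z^k/k!=\exp(az+sz^2/2).
\]
Theorem \ref{wagner}(b) says that $\rho(\F)\geq\kappa^2$. Also
$\tau(\F)\geq\kappa^2$, because $|u_k|\leq\kappa^{-k}$. Replacing every $u_k$ by
$c^ku_k$, with $c>0$, divides each of $\rho(\F)$, $\tau(\F)$ and $\kappa^2$ by
$c^2$.

\begin{THM}\label{radius}
For every family $\F$,
\[
2^{-10}\,\tau(\F)\leq\rho(\F)\leq 40\,\tau(\F).
\]
\end{THM}

In particular, a family has a zero-free polydisk valid for all graphs if and
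only if \eqref{tau} holds for some $\tau>0$.

The lower bound is an induction on correlation functions, in the manner of the
Kirkwood-Salsburg equations, with a Gaussian model as majorant. Lemma
\ref{trunc} lets us treat each vertex as a product of linear factors plus a
small remainder. In both proofs $\delta_v\in\NN^V$ is the indicator of $v$. For
$\alpha\in\NN^V$, a superscript $\alpha$ on a subgraph sum means that
$\deg(H,v)$ is replaced by $\deg(H,v)+\alpha_v$.

\begin{proof}[Proof of the lower bound]
Suppose that \eqref{tau} holds, and rescale so that $\tau=1$. Put $r=\kappa$ and
$\ell=2^{-10}$. We show that $Z(G,\blam,\bu)\neq 0$ when all
$|\lambda_e|\leq\ell$. If $r^2>\ell$ this follows from Corollary
\ref{disks}(a) with $p=1$, so assume that $r^2\leq\ell$.

Put $n_v=\lfloor d_vr^2\rfloor$ and $U_v(z)=\sum_ku^{(v)}_kz^k/k!$. Write
$U_v=P_v+W_v$, where $P_v$ consists of the terms of degree at most $n_v$. If
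$n_v=0$ then $P_v=1$. Otherwise Lemma \ref{trunc} gives
\begin{equation}\label{factors}
P_v(z)=\prod_{i=1}^{n_v}(1+\beta_{v,i}z),\qquad
|\beta_{v,i}|\leq\frac8{d_vr},\qquad\sum_i|\beta_{v,i}|\leq 8r .
\end{equation}

\emph{The majorant.} Let $\xi_v$ be independent normal variables with mean $16r$
and variance $256/d_v$. For $F\subseteq E$ put
\[
\widehat Z_F^\alpha=\EE\Bigl[\bxi^\alpha
\exp\Bigl(\ell\sum_{vew\in F}\xi_v\xi_w\Bigr)\Bigr],\qquad
\widehat Z_F=\widehat Z_F^{0},\qquad
M_F(\alpha)=\widehat Z_F^\alpha/\widehat Z_F .
\]
Since $\ell\sum|\xi_v\xi_w|\leq\frac14\sum_vd_v\xi_v^2/512$, the exponential
series can be integrated term by term, and every term has nonnegative
expectation. Let $A$ be the adjacency matrix of $(V,F)$, with loops counted
twice, and let $D=\operatorname{diag}(d_v)$. The matrix
$S=\sum_{j\geq 0}(D^{-1}A/4)^j$ is nonnegative, with row sums between $1$ and
$4/3$. The $M_F(\alpha)$ are the moments of a normal vector with mean
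$16rS\one$ and covariance $256SD^{-1}$. Therefore
\begin{equation}\label{moments}
M_F(\delta_w)\leq\frac{64r}3,\qquad
\ell M_F(\delta_v+\delta_w)\leq\frac{4r^2}9+\frac1{3d_v}.
\end{equation}
As the covariances and moments are nonnegative, Gaussian integration by parts
gives
\begin{equation}\label{growth}
M_F(\alpha+\delta_v)\geq 16r\,M_F(\alpha).
\end{equation}
Let $F-v$ be $F$ with the edges at $v$ removed. Jensen's inequality for the same
normal vector, together with \eqref{moments}, gives
\begin{equation}\label{jensen}
\widehat Z_{F-v}/\widehat Z_F\geq\exp\bigl(-\tfrac49(n_v+1)-\tfrac13\bigr).
\end{equation}

\emph{The induction.} A \emph{state} consists of a set $F\subseteq E$ and a
polynomial $f_v$ at each vertex. Either $f_v$ is a product of some of the $n_v$
factors of $P_v$, and its \emph{size} is the number of these factors, or
$f_v=U_v$ and its size is $n_v+1$. The size of the state is $\#F$ plus the sizes
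of all the $f_v$. Put
\[
Z_F^\alpha=\sum_{H\subseteq F}\ \prod_{e\in H}\lambda_e
\prod_{v\in V}f_v^{(\deg(H,v)+\alpha_v)}(0),\qquad Z_F=Z_F^{0},
\]
where $f^{(k)}$ is the $k$-th derivative. We prove by induction on the size that
\begin{equation}\label{claim}
Z_F\neq 0\qquad\text{and}\qquad|Z_F^\alpha|\leq M_F(\alpha)\,|Z_F|
\quad\text{for all }\alpha\in\NN^V .
\end{equation}
The state with $F=E$ and all $f_v=U_v$ has $Z_F=Z(G,\blam,\bu)$.

If every $f_v$ has size zero then $Z_F=1$. If $f_v$ has size zero and
$\alpha_v\geq 1$ then $Z_F^\alpha=0$. So it suffices to fix a vertex $v$ at which
$f_v$ has positive size, and to prove $Z_F\neq 0$ together with the inequality
for $\alpha_v\geq 1$. Write $Z_F^\alpha[f]$ for the sum with $f$ in place of
$f_v$; it is linear in $f$.

First let $g$ and $(1+\beta z)g$ be subproducts of $P_v$, with $g$ of smaller
size than $f_v$. Then $n_v\geq 1$, so $1/d_v\leq r^2\leq\ell$. For each edge
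$vew$ of $F$,
\[
Z_F[g]=Z_{F-e}[g]+\lambda_eZ_{F-e}^{\delta_v+\delta_w}[g],
\]
so the induction hypothesis and \eqref{moments} give
$|Z_F[g]|\geq(1-\ell)|Z_{F-e}[g]|$. Since $(zg)^{(k)}(0)=kg^{(k-1)}(0)$,
\[
Z_F[zg]=\sum_{vew\in F}\lambda_eZ_{F-e}^{\delta_w}[g],
\]
where the sum is over the edges at $v$ and each loop is counted twice. Hence
\[
|\beta Z_F[zg]|\leq\frac8{d_vr}\cdot d_v\ell\cdot\frac{64r}3\cdot
\frac{|Z_F[g]|}{1-\ell}\leq\frac15|Z_F[g]|,
\]
and so
\begin{equation}\label{onefactor}
|Z_F[(1+\beta z)g]|\geq\tfrac45|Z_F[g]|>0 .
\end{equation}

Next let $f=\prod_i(1+\beta_iz)$ be any subproduct of $P_v$ whose size is at
most that of $f_v$. Then $Z_F[f]\neq 0$, by \eqref{onefactor} or, when $f$ is
the empty product, by induction. For $\alpha_v\geq 1$ the product rule gives
$Z_F^\alpha[f]=\sum_i\beta_iZ_F^{\alpha-\delta_v}[f/(1+\beta_iz)]$. By
induction, \eqref{factors}, \eqref{onefactor} and \eqref{growth},
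\begin{equation}\label{product}
|Z_F^\alpha[f]|\leq 8r\,M_F(\alpha-\delta_v)\cdot\tfrac54|Z_F[f]|
\leq\tfrac58M_F(\alpha)\,|Z_F[f]| .
\end{equation}
This completes the step when $f_v$ is a subproduct.

Finally let $f_v=U_v$, and put $n=n_v$. Since $\EE\xi_v^k=16^km_k(r,1/d_v)$ and
$W_v$ has no terms of degree at most $n$, we have
$|W_v^{(k)}(0)|\leq 16^{-(n+1)}\EE\xi_v^k$ for all $k$. For arbitrary $\alpha$,
split $Z_F^\alpha[W_v]$ according to the set $T$ of edges of $H$ at $v$. Apply
the induction hypothesis to the state with edge set $F-v$ and polynomial $1$ at
$v$. We have $Z_{F-v}[1]=Z_F[1]$, and $\xi_v$ is independent of the other
variables in the majorant for $F-v$. Thus
\begin{align*}
|Z_F^\alpha[W_v]|
&\leq 16^{-(n+1)}|Z_F[1]|\sum_T\ell^{\#T}M_{F-v}(\alpha+\deg(T))\\
&\leq 16^{-(n+1)}|Z_F[1]|\ \widehat Z_F^\alpha/\widehat Z_{F-v}.
\end{align*}
The second inequality holds because the omitted terms of the exponential series
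are nonnegative. By \eqref{onefactor}, $|Z_F[1]|\leq(5/4)^n|Z_F[P_v]|$. Moreover
\[
16^{-(n+1)}(5/4)^n\exp\bigl(\tfrac49(n+1)+\tfrac13\bigr)\leq\e^{7/9}/16<1/7 .
\]
So \eqref{jensen} gives $|Z_F^\alpha[W_v]|\leq\frac17M_F(\alpha)|Z_F[P_v]|$.
With $\alpha=0$ we obtain $|Z_F[U_v]|\geq\frac67|Z_F[P_v]|>0$. With
$\alpha_v\geq 1$, adding \eqref{product} gives
\[
|Z_F^\alpha[U_v]|\leq\bigl(\tfrac58+\tfrac17\bigr)M_F(\alpha)|Z_F[P_v]|
\leq M_F(\alpha)|Z_F[U_v]| .
\]
This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of the upper bound]
By rescaling, it is enough to assume that $Z\neq 0$ whenever all
$|\lambda_e|<1$, and to deduce \eqref{tau} with $\tau=1/40$. All graphs in this
proof have activities from $\F$ and weights of modulus less than $1$.

Let $r$ be the supremum of $|Z^{\delta_v}/Z|$ over all such graphs and all
vertices $v$ with a free slot. Every $z$ with $|z|<r$ has the form
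$\lambda Z^{\delta_v}/Z$ with $|\lambda|<1$. To \emph{attach $z$} to a free slot
is to join that slot, by an edge of weight $\lambda$, to $v$ in a new copy of
the corresponding graph. Attaching $z$ to all slots of a single vertex gives a
nonzero multiple of its key $K(z)$. Hence $r\leq\kappa$.

Fix $(u_0,\dots,u_d)\in\F$. A single vertex shows that $|u_1|\leq r$, so we may
assume that $d\geq 2$. Consider one vertex with $j$ loops of weight $y$, where
$2j\leq d$ and $|y|<1$. It behaves as a vertex with $f=d-2j$ slots and
activities
\[
g_k=\sum_{i=0}^j\binom ji u_{k+2i}\,y^i\qquad(0\leq k\leq f).
\]
Write $A_j(y)=g_0$ and, when $f\geq 1$, $B_j(y)=g_1$. Then $A_j(y)\neq 0$ and
$|B_j(y)|\leq r|A_j(y)|$. We claim that if $f\geq 2$ and $b=\lfloor f/2\rfloor$
then
\begin{equation}\label{second}
|g_2/g_0|\leq r^2+1/b .
\end{equation}

If $r>0$, attach $z$ to $f-1$ of the free slots. The ratio $Z^{\delta_v}/Z$ at
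the last slot is
\[
\phi(z)=\sum_k\binom{f-1}kg_{k+1}z^k\Big/\sum_k\binom{f-1}kg_kz^k .
\]
It is analytic and bounded by $r$ on $r\D$, so $|\phi'(0)|\leq 1$. As
$\phi'(0)=(f-1)(g_2/g_0-g_1^2/g_0^2)$ and $f-1\geq b$, we get \eqref{second}.

If $r=0$ then every $B_j$ vanishes identically, so $u_k=0$ for odd $k$. Place
$N\geq 2$ copies $v_1,\dots,v_N$ of the looped vertex in a row, and join
consecutive copies by $b$ parallel edges of weight $s$. One more edge, of any
weight in the open unit disk, may be added between $v_1$ and $v_N$ without
creating a zero. So $Z^{\delta_{v_1}+\delta_{v_N}}/Z$ is analytic and bounded by
$1$ for $|s|<1$. By parity, each nonzero term of the numerator uses an odd
number of edges from each parallel class. The coefficient of $s^{N-1}$ in the
ratio is therefore $b^{N-1}(g_2/g_0)^N$, and it has modulus at most $1$. Letting
$N\to\infty$ proves \eqref{second}.

Put $h=\lfloor d/2\rfloor$ and $J=\lceil h/2\rceil$. Then $J\geq d/5$, and
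$2J<d$ if $d\geq 3$. Since $A_{j+1}=g_0+yg_2$ and $b=h-j$, \eqref{second} gives
\[
|A_J(y)|\leq\prod_{j<J}(1+r^2|y|)\Bigl(1+\frac1{h-j}\Bigr)
\leq 2\exp(Jr^2|y|).
\]
For $1\leq i\leq J$, apply Cauchy's estimate to $A_J$ and $B_J$ on the open disk
of radius $1/\max\{1,Jr^2/i\}$, and use $\binom Ji\geq(J/i)^i$. For indices not
exceeding $d$ this gives
\begin{equation}\label{coeff}
|u_{2i}|\leq C_i,\qquad|u_{2i+1}|\leq rC_i,\qquad
C_i=\bigl(2\e\max\{5i/d,\,r^2\}\bigr)^i .
\end{equation}
For $J<i\leq h$, the polynomial $A_i$ has degree at most $i$, constant term $1$,
and no zero in the open unit disk. So $|A_i|\leq 2^i\leq C_i$ there, and
Cauchy's estimate for $A_i$ and $B_i$ gives \eqref{coeff} again.

Now take $a=40\kappa\geq 40r$ and $s=40/d$. We have
\[
m_{2i}(a,s)\geq\max\{a^{2i},(2i-1)!!\,s^i\},\qquad
m_{2i+1}(a,s)\geq a\,m_{2i}(a,s).
\]
Since $(2i-1)!!\geq(2i/\e)^i$ and $80/\e>10\e$, it follows that
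$m_{2i}(a,s)\geq C_i$. Thus \eqref{coeff} implies \eqref{tau} with $\tau=1/40$.
\end{proof}

\section{Applications.}

In these examples $G$ has maximum degree at most $\Delta$, every $d_v$ equals
$\Delta$, and all vertices have the same key $K$. We write $\kappa$, $\tau$ and
$\rho$ for the numbers that Section 4 attaches to this one key.

\begin{EG}[Heilmann-Lieb \cite{HL}]
For matchings $K(z)=1+\Delta z$, so $\kappa=p=1/\Delta$. For $\Delta\geq 2$,
Corollary \ref{disks}(a) gives the radius
$\kappa^2/\gamma(p)=1/(4(\Delta-1))$. This is the Heilmann-Lieb bound with its
exact constant.
\end{EG}

\begin{EG}[Ruelle \cite{Ru1}]
For subgraphs with all degrees at most two,
$K(z)=1+\Delta z+\binom\Delta2z^2$. Let $\Delta\geq 4$. The two zeros are complex
conjugates, and Theorem \ref{wagner}(b) gives the radius
$\kappa^2=2/(\Delta(\Delta-1))$. With $p=2/\Delta$, Corollary \ref{disks}(a)
gives
\[
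\rho\geq\frac{\Delta}{4(\Delta-1)(\Delta-2)} .
\]
\end{EG}

\begin{EG}
For subgraphs with all degrees at most $b$, where $1\leq b\leq\Delta$, the key
is $K(z)=\sum_{k\leq b}\binom\Delta kz^k$. If $|z|\leq b/(5\Delta)$ then
\[
|(1+z)^\Delta-K(z)|\leq(\e/5)^b<(4/5)^b\leq|1+z|^\Delta ,
\]
so $\kappa\geq b/(5\Delta)$. The product of the zeros gives
$\kappa^b\leq\binom\Delta b^{-1}$, so $\kappa\leq b/\Delta$. For the star with
$\Delta$ leaves $Z_G=K$, so $\rho\leq\kappa$. As $\gamma(p)\leq 4p$, Corollary
\ref{disks}(a) yields
\[
\frac b{100\Delta}\leq\rho\leq\frac b\Delta .
\]
For $b$ near $\sqrt\Delta$ this exceeds the radii of both \cite{Wa} and
\cite{CFFGL} by a factor of order $\sqrt\Delta$.
\end{EG}

\begin{EG}
Let the activities be the indicator of any set of permitted degrees that
contains $0$ and some positive degree, as in \cite{Ru2}. Then \eqref{tau} holds
with $\tau=\kappa$. Let $k$ be the least positive permitted degree. Since
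$\binom\Delta j\leq(\e\Delta/k)^j$ for $j\geq k$, we have
$\kappa\geq k/(2\e\Delta)$. Since $m_k(a,s)\leq(a+\sqrt{ks})^k$, inequality
\eqref{tau} forces $1\leq\kappa/\tau+\sqrt{2\e\kappa/\tau}$, and so
$\tau\leq 8\kappa$. By Theorem \ref{radius},
\[
2^{-10}\kappa\leq\rho\leq 320\,\kappa .
\]
Thus for every such degree constraint the true radius has order $\kappa$, where
Theorem \ref{wagner}(b) gives $\kappa^2$. For even subgraphs
$\kappa=\tan(\pi/(2\Delta))$, and we recover the order, though not the constant,
found in \cite{PRS}.
\end{EG}

\section{Consequences for statistical mechanics.}

In Section 5 of \cite{Wa}, $Z_G(y)$ is read as a partition function with
$y=\e^{-\beta J}$, where $\beta>0$ is the inverse temperature and $J$ is the
energy of an edge. Proposition 5.1(b) of that paper excludes phase transitions
for $J>\beta^{-1}\log(1/\kappa^2)$. Theorem \ref{main}(c) widens this range
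whenever the number $p$ below is less than $1/2$.

\begin{PROP}
Let $(G_n)$ be $d$-regular graphs with the same nonnegative activities at every
vertex, and suppose that $u_0=1$ and the key $K$ is not constant. Let $\kappa$
be the least modulus of a zero of $K$, and put
$p=d^{-1}\sum_\zeta\kappa/|\zeta|$. If
\[
\lim_{n\to\infty}\frac{\log Z_{G_n}(\e^{-\beta J})}{\#V(G_n)}
\]
exists for all real $J$, then it is analytic in $J$ for
$J>\beta^{-1}\log(\gamma(p)/\kappa^2)$.
\end{PROP}

\begin{proof}
The polynomial $Z_{G_n}$ has constant term $1$ and at most $d\cdot\#V(G_n)/2$
zeros, none of them in the disk $|y|<\kappa^2/\gamma(p)$. The normalized
logarithms are thus locally uniformly bounded on this disk, and Vitali's theorem
applies.
\end{proof}

Two questions remain open. Theorem \ref{radius} determines $\rho(\F)$ only up to
a constant factor, and we have not tried to optimize its constants; we have no
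exact formula for a general family. We also do not know whether Theorem
\ref{main}(c) holds, with the same constant, for complex edge weights. It does
hold up to a constant factor. Under its hypothesis on the keys, Maclaurin's
inequality gives $|u_k|\leq(p/\kappa)^k$, and Theorem \ref{radius} then gives
the radius $2^{-10}\kappa^2/p$.

\begin{thebibliography}{99}

\bibitem{Am} N. Amini,
\emph{Spectrahedrality of hyperbolicity cones of multivariate matching
polynomials}, arXiv:1611.06104.

\bibitem{BCR} F. Bencs, P. Csikv\'ari and G. Regts,
\emph{Some applications of Wagner's weighted subgraph counting polynomial},
arXiv:2012.00806.

\bibitem{BB} J. Borcea and P. Br\"and\'en,
\emph{The Lee-Yang and P\'olya-Schur programs. II. Theory of stable polynomials
and applications}, Comm. Pure Appl. Math. \textbf{62} (2009), 1595--1631.

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T.M. Liggett,
\emph{Negative dependence and the geometry of polynomials},
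J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem{CFFGL} K. Casel, P. Fischbeck, T. Friedrich, A. G\"obel and
J.A.G. Lagodzinski,
\emph{Zeros and approximations of Holant polynomials on the complex plane},
arXiv:1905.03194.

\bibitem{COSW} Y.-B. Choe, J.G. Oxley, A.D. Sokal and D.G. Wagner,
\emph{Homogeneous multivariate polynomials with the half-plane property},
Adv. in Appl. Math. \textbf{32} (2004), 88--187.

\bibitem{Ga} L. G\aa rding,
\emph{An inequality for hyperbolic polynomials},
J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{GLLZ} H. Guo, C. Liao, P. Lu and C. Zhang,
\emph{Zeros of Holant problems: locations and algorithms}, arXiv:1807.09129.

\bibitem{HL} O.J. Heilmann and E.H. Lieb,
\emph{Theory of monomer-dimer systems},
Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{MSS} A.W. Marcus, D.A. Spielman and N. Srivastava,
\emph{Finite free convolutions of polynomials}, arXiv:1504.00350.

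\bibitem{PRS} V. Patel, G. Regts and A. Stam,
\emph{A near-optimal zero-free disk for the Ising model},
Combinatorial Theory \textbf{4} (2024).

\bibitem{Ru0} D. Ruelle,
\emph{Extension of the Lee-Yang circle theorem},
Phys. Rev. Lett. \textbf{26} (1971), 303--304.

\bibitem{Ru1} D. Ruelle,
\emph{Counting unbranched subgraphs},
J. Algebraic Combin. \textbf{9} (1999), 157--160.

\bibitem{Ru2} D. Ruelle,
\emph{Zeros of graph-counting polynomials},
Comm. Math. Phys. \textbf{200} (1999), 43--56.

\bibitem{SS} S. Shao and K. Shi,
\emph{Coupling independence implies zero-freeness}, arXiv:2610.12456.

\bibitem{Wa} D.G. Wagner,
\emph{Weighted enumeration of spanning subgraphs with degree constraints},
J. Combin. Theory Ser. B \textbf{99} (2009), 347--357; arXiv:0803.1659.

\end{thebibliography}

\end{document}
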